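# Generic sets in definably generated abelian groups: a proof of the Eleftheriou–Peterzil conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a nonempty definable subset of an abelian $\bigvee$-definable group of dp-rank at most $n$. We prove that the $n$-fold sum of $X-X$ is generic in the group generated by $X$, and that $n$ is optimal. It follows that in every o-minimal structure, every definably generated abelian group covers a definable group, and every connected $\bigvee$-definable abelian group is divisible. This settles conjectures of Eleftheriou and Peterzil and of Edmundo. The existence of generic sets extends to nilpotent groups and fails for solvable groups.

## 1. Introduction

We work in a monster model $\mathfrak C$. A *$\bigvee$-definable group* is a group $\mathcal U$ that is a small directed union of definable subsets $X_i$ of one sort, with multiplication definable on each $X_i\times X_j$. It is *locally definable* if the union is countable, and *definably generated* if some definable subset generates it.

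A definable $Y\subseteq\mathcal U$ is *generic* if boundedly many left translates of $Y$ cover $\mathcal U$. Equivalently, each definable subset of $\mathcal U$ is covered by finitely many left translates of $Y$. We call a subgroup *discrete* if it meets each definable subset of $\mathcal U$ in a finite set. Connectedness is recalled in Section 6.

For a subset $X$ of an abelian group, write
$$\Sigma_kX=\underbrace{X+\dots+X}_{k},\qquad X(k)=\Sigma_kX-\Sigma_kX,$$
with $\Sigma_0X=\{0\}$. A symmetric set $Y$ is a *$K$-approximate subgroup* if $K$ translates of $Y$ cover $Y+Y$.

### The problem

**Conjecture** (Eleftheriou–Peterzil [EP1, Conjecture A]). *In an o-minimal structure, every connected, definably generated abelian group contains a definable generic set and is divisible.*

The divisibility of all connected locally definable abelian groups is an older conjecture, going back to Edmundo [Ed]; see [BEM, Conjecture 1.2]. To my knowledge, the best previous results are the following.

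- Eleftheriou and Peterzil [EP1] worked in o-minimal expansions of ordered groups. For groups as in the conjecture, they showed that having a generic set is equivalent to covering a definable group, is equivalent to the existence of $\mathcal U^{00}$, and implies divisibility. In [EP2] they proved the conjecture for subgroups of $(R^n,+)$ in o-minimal expansions of a real closed field $R$.
- Berarducci, Edmundo and Mamino [BEM] worked in o-minimal expansions of fields. They proved that a connected locally definable abelian group has finite $m$-torsion and that its discrete subgroups have finite rank. They obtained the conjecture, and finite generation of discrete subgroups, under a convexity hypothesis.
- Baro, Eleftheriou and Peterzil [BEP] proved the conjecture for subgroups of definable abelian groups that are torsion-free or linear. They also proved it for subgroups of abelian semialgebraic groups, provided the union of the ambient theory with that of $\mathbb R_{\mathrm{an},\exp}$ has an o-minimal completion. They restated the general conjecture as follows: for definable $X$, *some* $X(m)$ is an approximate subgroup.

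### Results

A $\bigvee$-definable group has *dp-rank at most $n$* if all its definable subsets do. In an o-minimal structure one can take $n$ to be the dimension.

**Theorem A.** *In any theory, let $\mathcal U$ be an abelian $\bigvee$-definable group of dp-rank at most $n<\omega$, and let $X\subseteq\mathcal U$ be definable and nonempty. Then $X(n)$ is generic in $\langle X\rangle$. In particular, $X(n)$ is an approximate subgroup.*

Besides o-minimal structures, this applies to $p$-adically closed fields, algebraically closed and real closed valued fields, and weakly o-minimal theories.

**Theorem B.** *Let $\mathcal U$ be an abelian $\bigvee$-definable group of dimension $d$ in an arbitrary o-minimal structure.*

1. *If $\mathcal U$ is generated by a nonempty definable set $X$, then $X(d)$ is generic and $\mathcal U^{00}$ exists. Moreover, there is a discrete subgroup $\Lambda\cong\mathbb Z^k$ such that $\mathcal U/\Lambda$ is a definable group of dimension $d$.*
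2. *If $\mathcal U$ is connected, then it is divisible.*
3. *If $\mathcal U$ is connected, then every discrete subgroup of $\mathcal U$ is finitely generated, and there is $s\le d$ such that $\mathcal U[m]\cong(\mathbb Z/m\mathbb Z)^s$ for all $m\geq1$.*

Parts (1) and (2) prove both conjectures. Parts (2) and (3) do not assume definable generation.

**Theorem C.** *In any theory, let $\mathcal U$ be a $\bigvee$-definable group of dp-rank at most $n$ that is nilpotent of class at most $c$. If $\mathcal U$ is generated by a definable set $X=X^{-1}$ containing $1$, then the product set $X^{6n2^c}$ is generic.*

Section 7 shows that $X(n)$ cannot be replaced by $X(n-1)$, and that "nilpotent" cannot be replaced by "solvable".

### The method

The method resembles an idea from Eleftheriou's work on groups in tame expansions of o-minimal structures [El]. There, an identity between group elements is verified after multiplying by a sufficiently generic element, which is then cancelled [El, §5, Steps IV–V]. In addition, a product of independent elements is played against a bound on the number of independent parameters that one element can involve [El, §6].

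Genericity in the sense of dimension is too coarse for our problem, since it cannot distinguish a box from an infinitesimally smaller one. We use long sums along an indiscernible sequence as the auxiliary generic elements, and dp-rank provides the bound. The proof has three steps.

1. After adding a suitable long sum, a signed sum of arbitrarily related elements of $X$ has the same type as a signed sum whose terms come from distinct places in the sequence.
2. Sums of the latter kind can be padded so as to lie in $\Sigma_kX$ for some $k\le n$.
3. Subtracting two sums with the same padding cancels the padding.

## 2. Conventions and dp-rank

The model $\mathfrak C$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for a large regular cardinal $\kappa$. "Small" and "bounded" mean of size less than $\kappa$.

Let $\mathcal U=\bigcup X_i$ be a $\bigvee$-definable group. By saturation, each definable subset of $\mathcal U$ lies in some $X_i$, and the group operations are definable on definable subsets. If a small set $A$ contains all the parameters involved, then $\operatorname{Aut}(\mathfrak C/A)$ acts on $\mathcal U$ by group automorphisms.

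Sequences are *mutually indiscernible over $B$* if each is indiscernible over $B$ together with the others. A $B$-definable set $D$ has *dp-rank at most $n$* if, for every $b\in D$ and any $n+1$ infinite sequences mutually indiscernible over $B$, one of the sequences is indiscernible over $Bb$. This does not depend on the choice of $B$ [KOU, §2].

We use the following theorem of Kaplan, Onshuus and Usvyatsov, valid in every theory.

**Fact 2.1** ([KOU, §4]; see also [Si, §4.2]). *Let $b$ belong to a $B$-definable set of dp-rank at most $n$. Let $I_1,\dots,I_L$ be infinite sequences, mutually indiscernible over $B$. Then there is $F\subseteq\{1,\dots,L\}$ with $|F|\le n$ such that the sequences $I_l$, $l\notin F$, are mutually indiscernible over $Bb$.*

We apply this to disjoint intervals of a single $A$-indiscernible sequence. Such intervals are mutually indiscernible over $A$ together with all the terms outside them.

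## 3. The sumset theorem

We prove Theorem A for quotients, since this is needed for nilpotent groups. For Theorem A itself, take $\mathcal N$ to be trivial.

Let $\mathcal U$ be a $\bigvee$-definable group of dp-rank at most $n$. Let $\mathcal N$ be a $\bigvee$-definable normal subgroup such that the abstract group $Q=\mathcal U/\mathcal N$ is abelian. Write $Q$ additively and let $\pi:\mathcal U\to Q$ be the projection. Let $X\subseteq\mathcal U$ be definable and nonempty, and put $\bar X=\pi(X)$.

**Theorem 3.1.** *For every $h\ge1$, the set $\bar X(h)$ is covered by finitely many translates of $\bar X(n)$ by elements of $\bar X(h)$.*

Fix a small set $A$ over which $\mathcal U$, $\mathcal N$ and $X$ are defined. Then $\operatorname{Aut}(\mathfrak C/A)$ acts on $Q$ by group automorphisms and preserves each set $\Sigma_k\bar X$.

### Words

Fix $r\ge1$ and an $A$-indiscernible sequence $(a_i)_{i\in\mathbb Q}$ of tuples $a_i=(a_{i,1},\dots,a_{i,r})\in X^r$.

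A *letter* is a vector $w\in\mathbb Z^r$. For $i\in\mathbb Q$, put
$$w[i]=\sum_{j=1}^r w(j)\,\pi(a_{i,j})\in Q .$$
A *word* is a finite, possibly empty, sequence $W=(w_1,\dots,w_L)$ of letters. Products and powers of words denote concatenation. A *placement* of $W$ is a sequence of rationals $i_1<\dots<i_L$, and the corresponding *value* of $W$ is
$$w_1[i_1]+\dots+w_L[i_L].$$

By indiscernibility, all values of $W$ lie in one $\operatorname{Aut}(\mathfrak C/A)$-orbit in $Q$. Denote this orbit by $o(W)$. Define
$$W\sim W'\iff o(CWD)=o(CW'D)\ \text{ for all words }C,D .$$
This is an equivalence relation compatible with concatenation.

A *merge* of $(w_1,\dots,w_L)$ is a word obtained by choosing $p<q$, replacing $w_p$ by $w_p+w_q$, and deleting $w_q$. A merge may change the orbit. The first lemma shows that it leaves the orbit unchanged in a suitable context.

**Lemma 3.2.** *If $T'$ is a merge of $T$, then for some $m\in\{1,\dots,n+1\}$,*
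$$T^{n+1}\sim T^{m-1}\,T'\,T^{n+1-m}.$$

*Proof.* Write $T=(w_1,\dots,w_L)$, and let $p<q$ be the merged positions. Put
$$B=A\cup\{a_i: i<0\text{ or }i>n+1\},\qquad I_m=(a_i)_{m-1<i<m}\quad(1\le m\le n+1).$$
The sequences $I_m$ are mutually indiscernible over $B$.

Place $T^{n+1}$ so that the $m$-th copy of $T$ lies in $(m-1,m)$ for every $m$. Let $s\in Q$ be the value, and choose $\tilde s\in\mathcal U$ with $\pi(\tilde s)=s$. Since $\mathcal U$ has dp-rank at most $n$, some $I_m$ is indiscernible over $B\tilde s$. Fix such an $m$.

Let $i_1<\dots<i_L$ be the placement of the $m$-th copy of $T$, and choose a rational $j$ with $i_{q-1}<j<i_q$. Both $(j,i_q)$ and $(i_p,i_q)$ are increasing pairs in $(m-1,m)$. Hence there is $\sigma\in\operatorname{Aut}(\mathfrak C/B\tilde s)$ with
$$\sigma(a_j)=a_{i_p},\qquad \sigma(a_{i_q})=a_{i_q}.$$
Put
$$s_1=s-w_q[i_q]+w_q[j],\qquad s_2=s-w_q[i_q]+w_q[i_p].$$
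Since $\sigma$ fixes $s$, we have $\sigma(s_1)=s_2$. The element $s_1$ is a value of $T^{n+1}$, and $s_2$ is a value of $T^{m-1}T'T^{n+1-m}$. Both placements lie in $(0,n+1)$.

Now let $C,D$ be any words. Place $C$ below $0$ and $D$ above $n+1$, and let $c,d$ be their values. Since $\sigma$ fixes $B$,
$$\sigma(c+s_1+d)=c+s_2+d .$$
Thus $o(CT^{n+1}D)=o(CT^{m-1}T'T^{n+1-m}D)$. ∎

Let $e_1,\dots,e_r$ be the standard basis of $\mathbb Z^r$, and consider the word
$$E=(e_1,-e_1,e_2,-e_2,\dots,e_r,-e_r).$$

**Lemma 3.3.** *For every $v\in\{1,-1\}^r$ there are $K\ge1$ and words $C,D$ such that $E^K\sim C\,(v)\,D$, where $(v)$ is the one-letter word.*

*Proof.* The letters $v(1)e_1,\dots,v(r)e_r$ occur in $E$ in this order. Merging them one at a time gives words $E=E_1,E_2,\dots,E_r$, each a merge of the previous one, such that $E_r$ contains the letter $v$.

We show by induction on $j\le r$ that there are words $C_j,D_j$ with
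$$E^{(n+1)^{j-1}}\sim C_jE_jD_j .$$
For $j=1$, take empty words. For the induction step, put $T=C_jE_jD_j$ and $T'=C_jE_{j+1}D_j$. Then $T'$ is a merge of $T$. By Lemma 3.2, for some $m$,
$$E^{(n+1)^j}\sim T^{n+1}\sim (T^{m-1}C_j)\,E_{j+1}\,(D_jT^{n+1-m}).$$
The case $j=r$ proves the lemma. ∎

**Lemma 3.4.** *For every $K\ge1$ there are words $C',D'$ and an integer $0\le k\le n$ such that $o(C'E^KD')\subseteq\Sigma_k\bar X$.*

*Proof.* Consider the word
$$P=(e_1,\dots,e_r)^{K(n+1)}=(p_1,\dots,p_L)$$
and its value $s=\sum_{l=1}^Lp_l[l]$. Each $p_l[l]$ belongs to $\bar X$. Choose $\tilde s\in\mathcal U$ with $\pi(\tilde s)=s$.

The sequences $I_l=(a_i)_{|i-l|<1/2}$, for $1\le l\le L$, are mutually indiscernible over $A$. By Fact 2.1, there is $F\subseteq\{1,\dots,L\}$ of size $k\le n$ such that the $I_l$ with $l\notin F$ are mutually indiscernible over $A\tilde s$. In particular, some automorphism over $A\tilde s$ sends $a_l$ to $a_{l+1/3}$ for all $l\notin F$. Applying it to
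$$s-\sum_{l\notin F}p_l[l]=\sum_{l\in F}p_l[l]\in\Sigma_k\bar X$$
gives
$$t:=s-\sum_{l\notin F}p_l[l+\tfrac13]\in\Sigma_k\bar X .$$

Let $P'$ be obtained from $P$ by replacing each $p_l$ with $l\notin F$ by the two letters $p_l,-p_l$. Substituting the definition of $s$ shows that $t$ is a value of $P'$. Since $\Sigma_k\bar X$ is invariant, $o(P')\subseteq\Sigma_k\bar X$.

Finally, $P$ consists of $n+1$ consecutive copies of $(e_1,\dots,e_r)^K$. One of these copies has no position in $F$, and in $P'$ that copy becomes $E^K$. So $P'=C'E^KD'$ for some words $C',D'$. ∎

**Lemma 3.5.** *For every $v\in\{1,-1\}^r$, we have $v[1]-v[0]\in\bar X(n)$.*

*Proof.* Take $K,C,D$ from Lemma 3.3, and then $C',D',k$ from Lemma 3.4. The word $W=C'C\,(v)\,DD'$ satisfies
$$o(W)=o(C'E^KD')\subseteq\Sigma_k\bar X .$$
Place $C'C$ below $0$ and $DD'$ above $1$, and let $z$ be the sum of the two values. Both $z+v[0]$ and $z+v[1]$ are values of $W$, so both lie in $\Sigma_k\bar X$. Their difference lies in $\bar X(k)\subseteq\bar X(n)$. ∎

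### Proof of Theorem 3.1

Let $r=2h$ and $v=(1,-1,\dots,1,-1)$. For $x\in X^r$, put $u(x)=\sum_jv(j)\pi(x_j)$. Then $u(X^r)=\bar X(h)$.

Suppose the theorem fails. Then we can recursively choose $b_0,b_1,\ldots\in X^r$ such that
$$u(b_j)-u(b_i)\notin\bar X(n)\qquad\text{for all }i<j .$$
The condition $u(y)-u(x)\in\bar X(n)$ says that a fixed product of coordinates of $x,y$ and their inverses belongs to $(XX^{-1})^n\mathcal N$. That set is a union of $A$-definable sets. Hence, on $X^r\times X^r$, the negation of the condition is a partial type over $A$.

By Ramsey's theorem and compactness, there is an $A$-indiscernible sequence $(a_i)_{i\in\mathbb Q}$ in $X^r$ with $u(a_1)-u(a_0)\notin\bar X(n)$. This contradicts Lemma 3.5. ∎

### Proof of Theorem A

Choose $x_0\in X$. Then $\langle X\rangle=\mathbb Zx_0+\bigcup_hX(h)$. By Theorem 3.1 with $\mathcal N$ trivial, countably many translates of $X(n)$ by elements of $\langle X\rangle$ cover $\langle X\rangle$. The case $h=2n$ shows that $X(n)$ is an approximate subgroup. ∎

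## 4. Nilpotent groups

*Proof of Theorem C.* Let $\mathcal U=H_1\supseteq\dots\supseteq H_{c+1}=\{1\}$ be the lower central series. Define
$$X_1=X,\qquad X_{j+1}=\{[y,x]:y\in X_j,\ x\in X\}.$$
These sets are definable and contain $1$. By the standard commutator identities, $H_j/H_{j+1}$ is generated by the image of $X_j$. Therefore $H_j=\langle X_j\cup\dots\cup X_c\rangle$, so $H_j$ is $\bigvee$-definable of dp-rank at most $n$.

Apply Theorem 3.1 to $H_j$, $H_{j+1}$ and $X_j$. With $Y_j=(X_jX_j^{-1})^n$, we obtain a countable set $B_j\subseteq H_j$ such that
$$H_j=B_jY_jH_{j+1}=B_jH_{j+1}Y_j .$$
The second equality uses normality. Substituting repeatedly gives
$$\mathcal U=B_1B_2\cdots B_c\,Y_c\cdots Y_2Y_1 .$$
Thus $Y_c\cdots Y_1$ is generic.

We have $X_j\subseteq X^{\ell_j}$, where $\ell_1=1$ and $\ell_{j+1}=2\ell_j+2$. So $\ell_j=3\cdot2^{j-1}-2$ and $\sum_{j\le c}\ell_j<3\cdot 2^c$. Hence $Y_c\cdots Y_1\subseteq X^{6n2^c}$. ∎

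## 5. From generic sets to lattices

For connected groups in o-minimal expansions of ordered groups, the passage from a generic set to a definable quotient is in [EP1]. We give an elementary proof that works in any theory. It imitates Weil's lemma on cyclic subgroups of locally compact groups, and uses the familiar argument that an infinite approximate subgroup of $\mathbb Z$ has bounded gaps.

**Proposition 5.1.** *Let $V$ be a definably generated abelian group with a definable generic set.*

1. *There are a discrete subgroup $\Lambda\cong\mathbb Z^k$ and a definable set $Z\subseteq V$ with $V=\Lambda+Z$.*
2. *The group $V/\Lambda$ is interpretable, and the quotient map is definable on each definable subset of $V$.*
3. *The group $V$ has a type-definable subgroup of bounded index, and every discrete subgroup of $V$ is finitely generated of rank at most $k$.*

*Proof.* (1) Choose a definable, symmetric, generic generating set $Y$ containing $0$. Choose a finite set $F\subseteq V$ with $Y+Y\subseteq F+Y$. Then $V=\langle F\rangle+Y$.

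Call a tuple $(g_1,\dots,g_k)$ *proper* if every definable subset of $V$ has finite preimage under
$$\lambda:\mathbb Z^k\to V,\qquad \lambda(z)=\sum z_ig_i .$$
In that case $\lambda$ has finite kernel, so it is injective. The empty tuple is proper. Choose a proper tuple of maximal length with entries in $F$, and put $\Lambda=\lambda(\mathbb Z^k)$. This is a discrete subgroup.

It suffices to find, for each $g\in F$, a definable set $Z_g$ with $\mathbb Zg\subseteq\Lambda+Z_g$. Then $Z=Y+\sum_{g\in F}Z_g$ is as required.

Since $(g_1,\dots,g_k,g)$ is not proper, some definable $D\subseteq V$ contains $\lambda(z)+jg$ for infinitely many pairs $(z,j)$. Enlarge $D$ so that it is symmetric and contains $Y$. For each fixed $j$, only finitely many $z$ occur. Therefore the symmetric set
$$S=\{j\in\mathbb Z: jg\in\Lambda+D+D\}$$
is infinite.

Cover $\Sigma_4D$ by finitely many translates $c+D$. For each $c$, choose an integer $j_c$ with $j_cg\in\Lambda+c+D$, if there is one. Let $b$ bound the numbers $|j_c|$. If $j\in S+S$, then $jg\in\Lambda+c+D$ for some $c$, and so $j-j_c\in S$. Thus every element of $S+S$ is within distance $b$ of $S$.

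Choose $h\in S$ with $h>b$. For each $j\in S$, applying the last observation to $j+h$ gives $j'\in S$ with $j<j'\le j+h+b$. Since $S$ is symmetric and contains $0$, it follows that $\mathbb Z=S+\{0,\dots,h+b\}$. We can take
$$Z_g=D+D+\{0,g,\dots,(h+b)g\}.$$

(2) This is [EP1, Lemma 2.1]. The relations $x-y\in\Lambda$ and $x+y-z\in\Lambda$ are definable when the variables range over definable subsets of $V$, because only finitely many elements of $\Lambda$ are then involved. These relations define $V/\Lambda$ as a quotient of $Z$, together with its addition and the quotient map.

(3) Choose a function $q:V\to\mathbb Z^k$ with $x-\lambda(q(x))\in Z$ for all $x$. The differences $q(x+y)-q(x)-q(y)$ lie in the finite set $\lambda^{-1}(Z+Z-Z)$. By the usual homogenization of a quasimorphism,
$$\rho(x)=\lim_{j\to\infty}2^{-j}q(2^jx)$$
defines a homomorphism $\rho:V\to\mathbb R^k$ such that $\rho-q$ is bounded in norm.

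If $D\subseteq V$ is definable, then $q(D)\subseteq\lambda^{-1}(D-Z)$ is finite. Conversely, every $D\subseteq V$ satisfies $D\subseteq\lambda(q(D))+Z$. Hence a subset of $V$ lies in a definable subset of $V$ if and only if its image under $\rho$ is bounded in norm.

In particular, $\ker\rho$ lies in a definable set $D_0\subseteq V$. Since $\rho(D_0)$ is bounded in norm,
$$\ker\rho=\{x\in D_0: jx\in D_0\text{ for all }j\ge1\}.$$
So $\ker\rho$ is type-definable, and its index is at most $2^{\aleph_0}$.

If $\Gamma\le V$ is discrete, then each ball in $\mathbb R^k$ has finite preimage in $\Gamma$. Thus $\rho|_\Gamma$ has finite kernel and discrete image, so $\Gamma$ is finitely generated of rank at most $k$. ∎

Together with Theorem A, this shows that *in any theory, a definably generated abelian group of finite dp-rank has an interpretable quotient by a discrete subgroup isomorphic to some $\mathbb Z^k$.*

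## 6. O-minimal structures

Now let $\mathfrak C$ be o-minimal, with dense underlying order as usual. The dimension of a $\bigvee$-definable group is the largest dimension of a definable subset.

A subgroup of $\mathcal U$ is *compatible* if it meets every definable subset of $\mathcal U$ in a definable set. The group $\mathcal U$ is *connected* if it has no proper compatible subgroup of bounded index [BEP, §2]. Such subgroups are open and closed in the group topology, so groups connected in the topological sense of [EP1] satisfy this condition.

Every $\bigvee$-definable subgroup of bounded index is compatible [EP1, Fact 2.3]. Thus a group is connected exactly when it has no proper $\bigvee$-definable subgroup of bounded index.

We use the following known results.

- **(O1)** A definable set of dimension $d$ has dp-rank at most $d$. This follows from cell decomposition, dp-minimality of o-minimal theories, and subadditivity of dp-rank [KOU, Si].
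- **(O2)** Every interpretable group is definably isomorphic to a definable group [EPR].
- **(O3)** A definable abelian group $G$ has a smallest definable subgroup $G^0$ of finite index, and $G^0$ is divisible [Pi, St].
- **(O4)** If moreover $G=G^0$, then there is $t\le\dim G$ with $G[m]\cong(\mathbb Z/m\mathbb Z)^t$ for all $m\ge1$. For definably compact $G$, this is [EO] over fields and [EMPRT] in general. An arbitrary $G$ has a definably compact quotient by a definable, divisible, torsion-free subgroup, by repeated use of [PS]. Passing to this quotient does not change the torsion.
- **(O5)** A definably generated abelian group $V$ has a connected, definably generated subgroup $V^0$ of bounded index [BEP, Lemma 3.3].
- **(O6)** If a definably generated group has a type-definable subgroup of bounded index, then it has a smallest one [HPP, Proposition 7.4]. This is the meaning of "$\mathcal U^{00}$ exists".

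*Proof of Theorem B.* (1) By (O1) and Theorem A, $X(d)$ is generic. Proposition 5.1 with (O6) gives $\mathcal U^{00}$, and with (O2) it gives the definable quotient $\mathcal U/\Lambda$. The quotient map is finite-to-one on each definable subset and is surjective on one of them. Hence $\dim(\mathcal U/\Lambda)=d$.

(2) First let $V$ be any definably generated abelian group. By (1), there is an exact sequence $0\to\Lambda\to V\to G\to0$ with $\Lambda\cong\mathbb Z^k$ and $G$ definable. For $m\geq 1$, the snake lemma for multiplication by $m$ gives the exact sequence
$$0\to V[m]\to G[m]\to\Lambda/m\Lambda\to V/mV\to G/mG\to0. \tag{$*$}$$
The group $G/mG$ is finite by (O3). Hence $V/mV$ is finite.

Write $\mathcal U=\bigcup_{i\in I}X_i$, with $I$ small and each $X_i$ definable. Taking $V=\langle X_i\rangle$ shows that each $X_i$ meets only finitely many cosets of $m\mathcal U$. So $m\mathcal U$ has bounded index. It is also $\bigvee$-definable, being the union of the sets $\{mx:x\in X_i\}$. By connectedness, $m\mathcal U=\mathcal U$.

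(3) Let $V\le\mathcal U$ be connected and definably generated, and keep the notation of $(*)$. The preimage of $G^0$ in $V$ is $\bigvee$-definable of finite index, so $G=G^0$. By (2) and (O4), the sequence $(*)$ becomes
$$0\to V[m]\to(\mathbb Z/m\mathbb Z)^t\to(\mathbb Z/m\mathbb Z)^k\to0 .$$
This sequence of $\mathbb Z/m\mathbb Z$-modules splits. Thus $k\le t\le d$, and $V[m]\cong(\mathbb Z/m\mathbb Z)^{s_V}$ for all $m$, where $s_V=t-k$. By Proposition 5.1(3), every discrete subgroup of $V$ is finitely generated of rank at most $d$.

The finite sums of the groups $\langle X_i\rangle^0$ given by (O5) form a small directed family $\mathcal V$ of connected, definably generated subgroups. Its union is $\bigvee$-definable of bounded index, so it equals $\mathcal U$.

Let $\Gamma\le\mathcal U$ be discrete. Both $s_V$ and $\operatorname{rank}(\Gamma\cap V)$ are nondecreasing in $V\in\mathcal V$ and are at most $d$. Choose $V\in\mathcal V$ maximizing both. For every $V'\in\mathcal V$ containing $V$, comparing cardinalities gives $V'[m]=V[m]$. Therefore
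$$\mathcal U[m]=V[m]\cong(\mathbb Z/m\mathbb Z)^{s_V}\qquad\text{for all }m .$$

Since $V$ is divisible and contains all torsion elements of $\mathcal U$, the group $\mathcal U/V$ is torsion-free. By maximality of the rank, every element of $\Gamma$ has a positive multiple in $V$. Hence $\Gamma\subseteq V$, and $\Gamma$ is finitely generated. ∎

The first corollary removes the convexity hypothesis from a result of [BEM].

**Corollary 6.1.** *In an o-minimal expansion of a real closed field, the o-minimal fundamental group of a connected locally definable abelian group is finitely generated.*

*Proof.* The fundamental group is isomorphic to a discrete subgroup of the universal cover [BEM, §2]. The universal cover is again connected, locally definable and abelian, so Theorem B(3) applies. ∎

The second corollary extends the uniformity theorem of [BEP] from families of semialgebraic groups to all o-minimal families, with an explicit number of summands.

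**Corollary 6.2.** *In any o-minimal structure, saturated or not, let $(G_t)_{t\in T}$ be a definable family of abelian groups of dimension at most $d$. Let $X_t\subseteq G_t$ be a definable family of nonempty sets. Then there is $K$ such that every $X_t(d)$ is a $K$-approximate subgroup.*

*Proof.* Pass to the monster model. For each $K$, the set of $t$ for which $X_t(d)$ is a $K$-approximate subgroup is definable. These sets increase with $K$, and they cover $T$ by Theorem A and (O1). By saturation, one of them equals $T$. ∎

## 7. Sharpness

Let $R$ be a sufficiently saturated real closed field.

**The number of summands is optimal.** Let $n\geq 1$, and let $X\subseteq R^n$ be the union of the nonnegative coordinate half-axes. It generates $(R^n,+)$, which has dp-rank $n$. An element of $X(n-1)$ has at most $n-1$ positive coordinates. Given $c_1,\dots,c_l\in R^n$, choose $x$ so that all coordinates of all the vectors $x-c_i$ are positive. Then $x\notin\bigcup_i(c_i+X(n-1))$. So $X(n-1)$ is not generic.

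**Solvable groups need not have generic sets.** In [BEP, §1.2] it is asked whether every definably generated group in an o-minimal structure has a generic set. Theorem C gives a positive answer for nilpotent groups. The following elementary example shows that the answer is negative in general.

Consider the affine group $R_{>0}\times R$ with product $(a,b)(a',b')=(aa',b+ab')$. Fix $\tau\in R$ larger than every integer, and put
$$B_m=\{(a,b):\tau^{-m}\le a\le\tau^m,\ |b|\le\tau^m\},\qquad \mathcal U=\bigcup_{m\ge1}B_m .$$
Then $\mathcal U$ is a metabelian subgroup. It is generated by $B_1$: for $(a,b)\in B_m$ we have $(a,b)=(1,b)(a,0)$, and
$$(a,0)=(a^{1/m},0)^m,\qquad (1,b)=(\tau,0)^m\,(1,b\tau^{-m})\,(\tau,0)^{-m}.$$

Every definable subset of $\mathcal U$ lies in some $B_m$, so it suffices to show that no $B_m$ is generic. If a left translate $(a_0,b_0)B_m$ meets the line $a=1$, then $a_0\le\tau^m$. The intersection is then an interval of length at most $2\tau^{2m}$. Finitely many such intervals cannot cover the definable subset $\{1\}\times[0,\tau^{2m+1}]$ of $\mathcal U$. Hence $\mathcal U$ has no definable generic set.
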